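# A short proof that left-invariant $\mathrm G_2^*$-structures of type III have abelian holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Barco, Ferreira and Kath proved that an indecomposable subalgebra of $\mathfrak g_2^*$ of type III is the holonomy algebra of a left-invariant parallel $\mathrm G_2^*$-structure if and only if it is abelian. We give a short proof that can be checked by hand. It does not use the classification of holonomy algebras in $\mathfrak g_2^*$.

## 1. Introduction

Let $\mathrm G_2^*\subset \mathrm{SO}(4,3)$ be the split real form of $\mathrm G_2$. A subalgebra $\mathfrak h\subset\mathfrak g_2^*$ is *indecomposable* if it preserves no proper nonzero nondegenerate subspace of $\mathbb R^{4,3}$. It is then of *type III* if its socle, the sum of the simple submodules of $\mathbb R^{4,3}$, has dimension three. As in [1], the $\mathrm G_2^*$-structures whose holonomy we consider are parallel.

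**Theorem** (del Barco–Ferreira–Kath [1, Theorem 1.1]). *Let $\mathfrak h\subset\mathfrak g_2^*$ be indecomposable and of type III. Then $\mathfrak h$ is the infinitesimal holonomy algebra of a left-invariant $\mathrm G_2^*$-structure if and only if $\mathfrak h$ is abelian. If $\mathfrak h$ is abelian, then it has dimension two or three.*

**Previous work.** Fino and Kath [3] classified the indecomposable Berger algebras in $\mathfrak g_2^*$. They also realized the three-dimensional abelian one of type III on a Lie group. Volkhausen [5] realized all those of type III by local metrics.

The only earlier proof of the Theorem known to me is that of [1]. It starts from the classification in [3], a table of algebraic curvature tensors and two tables of Lie brackets. It then runs through nested cases for the Lie algebra structure of the socle and for normal forms of the connection. These cases are settled by many dozens of individual components of the Jacobi identity. One holonomy algebra needs a separate nine-step computation.

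**What is new.** The contribution of this paper is a simpler proof of the full statement. The socle is the sum of an invariant line and an invariant plane $W$, and we distinguish only whether $W$ is reducible.

- If $W$ is reducible and $\mathfrak h$ acts nontrivially on it, we find a two-dimensional ideal of the Lie algebra of the group. The trace of the adjoint action on this ideal is a non-closed 1-form, which is impossible (§3).
- If $W$ is irreducible, the connection matrices on $W$ have no common eigenvector. We use this from the start. An eigenvalue comparison then replaces the case analysis of the socle, and the rest is a calculation with matrices of size two and three (§4).

Apart from the matrix model of $\mathfrak g_2^*$, we quote only the general facts (F1) and (F2) below. No result of [1] is assumed.

Several ideas are kept from [1] and proved again here:

- the normalizer argument in §2.2;
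- the use of the second Bianchi identity to constrain the connection, including relation (10);
- the attention to the quantities $y(e_1)$ and $v(e_4)$ in §4;
- the examples in §5, which are a pared-down version of those in [1, §7].

The trace argument in §3 was suggested by Derdzinski's work [2] on neutral Walker four-manifolds of Petrov type III, which carry a natural vector field of constant nonzero divergence.

## 2. Set-up

### 2.1. Linear algebra

We use the model of [3, §2]. Let $e_1,\dots,e_7$ be a basis with dual basis $\theta^1,\dots,\theta^7$, and write $\theta^{ij}=\theta^i\wedge\theta^j$, and so on. The group $\mathrm G_2^*$ is the stabilizer of
$$\omega_0=\sqrt2(\theta^{167}+\theta^{235})-\theta^4\wedge(\theta^{15}-\theta^{26}-\theta^{37}).$$
The nonzero scalar products are $\langle e_1,e_5\rangle=\langle e_2,e_6\rangle=\langle e_3,e_7\rangle=1$ and $\langle e_4,e_4\rangle=-1$. Put
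$$L=\mathbb Re_1,\qquad W=\operatorname{span}(e_2,e_3)=\mathbb R^2,\qquad S=L\oplus W,\qquad K=\ker\theta^5 .$$
Thus $S^\perp=S\oplus\mathbb Re_4$. For $s=(s_1,s_2)\in W$ let $s^\flat=\langle s,\cdot\rangle=s_1\theta^6+s_2\theta^7$.

The stabilizer $\mathfrak h^{\rm I}$ of $S$ in $\mathfrak g_2^*$ consists of the matrices
$$h(A,v,u,y)=\begin{pmatrix}
\tau&-u_2&u_1&\sqrt2v&0&-y_1&-y_2\\
0&a_1&a_2&\sqrt2u_1&y_1&0&v\\
0&a_3&a_4&\sqrt2u_2&y_2&-v&0\\
0&0&0&0&\sqrt2v&\sqrt2u_1&\sqrt2u_2\\
0&0&0&0&-\tau&0&0\\
0&0&0&0&u_2&-a_1&-a_3\\
0&0&0&0&-u_1&-a_2&-a_4
\end{pmatrix},\tag{1}$$
where $A=\left(\begin{smallmatrix}a_1&a_2\\a_3&a_4\end{smallmatrix}\right)\in\mathfrak{gl}(W)$, $\tau=\operatorname{tr}A$, $v\in\mathbb R$ and $u,y\in W$. The bracket of $h(A,v,u,y)$ with $h(A',v',u',y')$ is
$$h\big([A,A'],\ \ \tau v'-\tau'v+2\det(u,u'),\ \ Au'-A'u,\ \ (A+\tau)y'-(A'+\tau')y+3(v'u-vu')\big).\tag{2}$$

Write $h(A,v,y)=h(A,v,0,y)$. These elements form the subalgebra $\mathfrak h^{\rm III}$ preserving both $L$ and $W$. It contains the abelian algebras
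$$\mathfrak n_3=\{h(0,v,y)\},\qquad \mathfrak n_2=\{h(0,v,y): y_2=0\},$$
and $\mathfrak n_3$ is an ideal of $\mathfrak h^{\rm I}$. With $JX=\theta^7(X)e_2-\theta^6(X)e_3$, we read off from (1) that
$$h(0,v,y)X=\theta^5(X)\,(y+\sqrt2ve_4)+v\,JX+\big(\sqrt2v\,\theta^4(X)-\langle y,X\rangle\big)e_1.\tag{3}$$

For $g\in \mathrm{GL}(W)$, the matrix $\operatorname{diag}(\det g,\,g,\,1,\,(\det g)^{-1},\,(g^\top)^{-1})$ lies in $\mathrm G_2^*$. So **we may replace $e_2,e_3$ by any basis of $W$**. This rescales $e_1$ and $e_5$ by reciprocal factors, fixes $e_4$, and replaces $e_6,e_7$ by the dual basis of their span.

> **(F1)** [3, §§2.2–2.3]. The socle of an indecomposable, non-irreducible $\mathfrak h\subset\mathfrak g_2^*$ is totally isotropic. Every invariant totally isotropic 3-space equals $\{x:\omega_0(\ell,x,\cdot)=0\}$ for an invariant null line $\mathbb R\ell$. The group $\mathrm G_2^*$ is transitive on null lines.

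Let $\mathfrak h$ be indecomposable of type III. By (F1) we may assume that its socle is $S$ and that $L$ is invariant. Since $S$ is semisimple, $L$ has an invariant complement in $S$. Some $\exp h(0,0,u,0)$ moves this complement to $W$. So from now on
$$\mathfrak h\subset\mathfrak h^{\rm III},\quad\text{its socle is }S,\quad\text{and }\ \mathfrak a:=\mathfrak h|_W\ \text{ acts semisimply on }W.$$

### 2.2. Connection and curvature

Suppose that $\mathfrak h$ is the holonomy algebra of a left-invariant parallel structure $\omega_0$ on a Lie group with Lie algebra $\mathfrak g=\mathbb R^7$. Let $\Lambda_X=\nabla_X\in\mathfrak g_2^*$ be the Levi-Civita connection on left-invariant fields. Then
$$[X,X']=\Lambda_XX'-\Lambda_{X'}X,\qquad R(X,X')=[\Lambda_X,\Lambda_{X'}]-\Lambda_{[X,X']}.$$

> **(F2)** [4, Ch. X, §4]. The holonomy algebra is the smallest subspace that contains all $R(X,X')$ and is stable under all $\operatorname{ad}\Lambda_X$.

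Each $\Lambda_X$ normalizes $\mathfrak h$, so it preserves the socle $S$. Hence
$$\Lambda=h(A,v,u,y),\qquad R=h(F,V,Y),\qquad F=\begin{pmatrix}f_1&f_2\\f_3&f_4\end{pmatrix}.$$
Here $A,v,u,y$ and $\tau=\operatorname{tr}A$ are now 1-forms on $\mathfrak g$, and $F,V,Y$ are 2-forms. We write $A_X=A(X)$, $A_i=A(e_i)$ and $\Lambda_i=\Lambda_{e_i}$. By (2), the inclusion $[\Lambda_X,\mathfrak h]\subset\mathfrak h$ gives
$$[A_X,\mathfrak a]\subset\mathfrak a,\qquad \mathfrak a\,u(X)=0.\tag{4}$$

If $F=0$, then $\mathfrak h\subset\mathfrak n_3$ by (F2), so $\mathfrak a=0$ and $\mathfrak h$ is abelian. **Our aim is therefore to prove $F=0$.**

**Lemma 1.** *There are $\beta,w\in W$ such that the following hold.*

*(a) $\operatorname{tr}F=\theta^5\wedge\beta^\flat$ and $V=\theta^5\wedge w^\flat$.*

*(b) Each $f_i$ is a combination of $\theta^{26},\theta^{27},\theta^{36},\theta^{37},\theta^{56},\theta^{57}$.*

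*(c) $R(e_1,X)=\theta^5(X)\,h(0,0,\beta)$ and $R(e_4,X)=\sqrt2\,\theta^5(X)\,h(0,0,w)$.*

*Proof.* By pair symmetry, every matrix entry of $R$ is a 2-form $\langle H\cdot,\cdot\rangle$ with $H\in\mathfrak h^{\rm III}$. By (1) it is a combination of
$$\sigma:=\theta^{15}+\theta^{26},\quad \theta^{15}+\theta^{37},\quad\theta^{27},\quad\theta^{36},\quad\sqrt2\theta^{45}-\theta^{67},\quad\theta^{56},\quad\theta^{57}.\tag{5}$$
Rows 4 and 5 of the Bianchi identity $\sum_jR^i{}_j\wedge\theta^j=0$ say that $V\wedge\theta^5=\operatorname{tr}F\wedge\theta^5=0$. This gives (a).

Rows 6 and 7 say that $f_1\wedge\theta^6+f_3\wedge\theta^7=f_2\wedge\theta^6+f_4\wedge\theta^7=0$. Hence $f_i\wedge\theta^{67}=0$. So $f_i$ contains neither $\theta^{15}$ nor $\theta^{45}$, and by (5) it does not contain $\theta^{67}$. This gives (b).

In (5), $\theta^1$ and $\theta^4$ occur only in $\theta^{15}$ and $\theta^{45}$, which are absent from $F$ and $V$. So (c) follows from (a) and $\langle R(e_i,e_5)e_5,X\rangle=\langle R(e_5,X)e_i,e_5\rangle$ for $i=1,4$. ∎

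### 2.3. Structure equations

In both cases below we will have $u_1=0$, which we assume in this subsection. With $d\xi(X,X')=-\xi([X,X'])$, torsion-freeness reads $d\theta^i=-\sum_j\Lambda^i{}_j\wedge\theta^j$. In particular,
$$\begin{gathered}
d\theta^5=\tau\wedge\theta^5,\qquad d\theta^6=-u_2\wedge\theta^5+a_1\wedge\theta^6+a_3\wedge\theta^7,\qquad d\theta^7=a_2\wedge\theta^6+a_4\wedge\theta^7,\\
d\theta^{56}=(a_1+\tau)\wedge\theta^{56}+a_3\wedge\theta^{57},\qquad d\theta^{57}=a_2\wedge\theta^{56}+(a_4+\tau)\wedge\theta^{57}.
\end{gathered}\tag{6}$$
By (2),
$$F=dA+A\wedge A,\qquad V=dv+\tau\wedge v,\qquad Y=dy+(A+\tau)\wedge y+3u\wedge v.\tag{7}$$
It follows that $\operatorname{tr}F=d\tau$ and $dV+\tau\wedge V=d\tau\wedge v$.

Finally, if $A$, $u$ and $v$ vanish on $S$, then (3) shows that $S$ is an ideal of $\mathfrak g$, with
$$[X,z]=\Lambda_Xz-\theta^5(X)\,y(z)+\langle y(z),X\rangle e_1\qquad(X\in\mathfrak g,\ z\in S).\tag{8}$$

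## 3. The reducible case

**Proposition 2.** *If $\mathfrak a$ acts reducibly on $W$, then $F=0$.*

*Proof.* By semisimplicity we may take $\mathfrak a$ diagonal, so $f_2=f_3=0$. Rows 6 and 7 of the Bianchi identity give $f_1\wedge\theta^6=f_4\wedge\theta^7=0$. By Lemma 1(a,b),
$$f_1=\beta_1\theta^{56},\qquad f_4=\beta_2\theta^{57}.$$
Suppose that $F\ne0$, say $\beta_1\neq0$. By (4), $A$ is diagonal, $u_1=0$ and $\beta_2u_2=0$. Thus $da_1=f_1$ and $da_4=f_4$.

Put $\eta=a_1+\tau$. Since $\theta^{56}$ is exact, (6) gives $\eta\wedge\theta^{56}=0$. So $\eta$ lies in $M:=\operatorname{span}(\theta^5,\theta^6)$. Let $z$ be any vector annihilated by $M$. Then $a_1(z)=-\tau(z)$, and for $\xi=\xi_5\theta^5+\xi_6\theta^6\in M$, (6) gives
$$d\xi(z,\cdot)=\big(\xi_5\tau(z)-\xi_6u_2(z)\big)\theta^5-\xi_6\tau(z)\,\theta^6.\tag{9}$$

Suppose that $\beta_2\ne0$. Then $u_2=0$ and $d\eta(e_7,\cdot)=-\beta_2\theta^5$. By (9), $\tau(e_7)\neq0$ and $\eta_6=0$, so $2a_1+a_4\in\mathbb R\theta^5$. Interchanging $e_2$ and $e_3$ gives $a_1+2a_4\in\mathbb R\theta^5$. Hence $\tau\in\mathbb R\theta^5$, which contradicts $\tau(e_7)\ne0$.

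So $\beta_2=0$ and
$$d\eta=2\,d\tau=2\beta_1\theta^{56}\ne0.$$
Now (9) with $\xi=\eta\neq0$ forces $\tau(z)=0$. Thus $\tau,a_1,a_4\in M$. We have $\tau\notin\mathbb R\theta^5$, since otherwise $d\tau=0$ by (6). So (9) with $\xi=\tau$ gives $u_2\in M$.

By Lemma 1(a) and (6), the form $\beta_1\theta^{56}\wedge v=dV+\tau\wedge V$ is now a multiple of $\theta^{567}$. Hence $v\in\operatorname{span}(\theta^5,\theta^6,\theta^7)$. In particular, (8) applies.

To find $y|_S$, we compute modulo the exterior algebra generated by $\theta^4,\dots,\theta^7$. This algebra contains $a_1,a_4,u_2,v$, and is therefore stable under $d$. Row 2 of the Bianchi identity is $f_1\wedge\theta^2+Y_1\wedge\theta^5+V\wedge\theta^7=0$. Together with (5), it gives $Y_1\equiv\beta_1\sigma$. From (6) and
$$d\theta^1\equiv-\tau\wedge\theta^1+u_2\wedge\theta^2+y_1\wedge\theta^6+y_2\wedge\theta^7,\qquad d\theta^2\equiv-a_1\wedge\theta^2-y_1\wedge\theta^5$$
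we get $d\sigma\equiv-2y_1\wedge\theta^{56}-y_2\wedge\theta^{57}$.

Differentiating $Y_1=dy_1+\eta\wedge y_1$ gives $d\eta\wedge y_1=dY_1+\eta\wedge Y_1$. After division by $\beta_1$, this becomes
$$4y_1\wedge\theta^{56}+y_2\wedge\theta^{57}\equiv\eta\wedge\sigma=(\eta_6\theta^1-\eta_5\theta^2)\wedge\theta^{56}.$$
Therefore
$$y_2|_S=0,\qquad y_1(e_1)=\tfrac14\eta_6,\qquad y_1(e_2)=-\tfrac14\eta_5.\tag{10}$$

By (8) and (10), $P=\operatorname{span}(e_1,e_2)$ is an ideal of $\mathfrak g$, and
$$\operatorname{tr}(\operatorname{ad}X|_P)=\eta(X)-y_1(e_2)\theta^5(X)+y_1(e_1)\theta^6(X)=\tfrac54\,\eta(X).$$
The trace of a representation vanishes on commutators. So $d\eta=0$, a contradiction. ∎

## 4. The irreducible case

**Proposition 3.** *The algebra $\mathfrak a$ does not act irreducibly on $W$.*

*Proof.* Suppose that it does. Then $u=0$ by (4). By (F2), $\mathfrak a$ lies in the Lie algebra generated by the $A_X$. Hence
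$$\text{the matrices }A_X\ (X\in\mathfrak g)\text{ have no common eigenvector in }W.\tag{$*$}$$

Also $(\beta,w)\neq(0,0)$. Otherwise $R$ takes values in the ideal $\{h(A,0,y):\operatorname{tr}A=0\}$ of $\mathfrak h^{\rm III}$. By (F2), $\mathfrak h$ then annihilates $e_4$, contrary to indecomposability.

### Step 1: $A_1=A_4=0$ and $v(e_1)=0$

If $\beta\ne0$, put $k=1$, choose $e_2\in\mathbb R\beta$, and use $d(d\tau)=0$. If $\beta=0$, put $k=2$, choose $e_2\in\mathbb Rw$, and use $dV+\tau\wedge V=0$. In both cases Lemma 1(a) and (6) give
$$b\wedge\theta^{56}+a_3\wedge\theta^{57}=0,\qquad\text{where } b=a_1+k\tau.$$
So $b$ and $a_3$ vanish on $S^\perp$, and $b(e_7)=a_3(e_6)$. In particular,
$$-k\tau(z)\text{ is an eigenvalue of }A_z\text{ for every }z\in S^\perp.\tag{11}$$
Note that $a_3\ne0$ by $(*)$.

Let $z\in\{e_1,e_4\}$, and put $m=\tau(z)$, $n=a_2(z)$ and $B=A+k\tau$. Then $B_z=\left(\begin{smallmatrix}0&n\\0&(2k+1)m\end{smallmatrix}\right)$. Since $F(z,\cdot)=0$, we have $[B_z,B_X]=B_{[z,X]}$. Also $[z,X]\equiv\Lambda_zX$ modulo $S^\perp$. The first column of this matrix equation therefore reads
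$$n\,a_3=b\circ\Lambda_z,\qquad (2k+1)m\,a_3=a_3\circ\Lambda_z.$$
On $\mathfrak g/S^\perp$, the map $\Lambda_z$ is
$$e_5\mapsto-me_5,\qquad e_6\mapsto km\,e_6-ne_7,\qquad e_7\mapsto-(k+1)m\,e_7.$$
By the second equation, $(2k+1)m$ is one of the eigenvalues $-m$, $km$, $-(k+1)m$. Hence $m=0$. The first equation becomes $na_3=-na_3(e_6)\theta^6$. Evaluating at $e_6$ gives $na_3(e_6)=0$, so $na_3=0$ and $n=0$. Thus $A_z=0$.

Now $[e_1,e_4]=\sqrt2v(e_1)e_1$, so $0=V(e_1,e_4)=-\sqrt2\,v(e_1)^2$.

### Step 2: $\Lambda_1=0$

By Step 1, $\Lambda_1=h(0,0,T)$ with $T=\Lambda_1e_5\in W$. Suppose that $T\neq0$. For $X\in K$, (3) gives $[X,e_1]=(\tau(X)+\langle T,X\rangle)e_1$. So $R(X,e_1)=0$ says that
$$A_XT=\langle T,X\rangle T\qquad(X\in K).$$
By $(*)$, $T$ and $A_5T$ are independent. Choose $e_2=T$ and $e_3\in\mathbb RA_5T$. Then
$$a_1=\theta^6,\qquad a_3=\lambda\theta^5\quad\text{with }\lambda\ne0.$$
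By (6), $d\theta^6=\lambda\theta^{57}$, and therefore
$$0=d\theta^{57}=a_2\wedge\theta^{56}+(\theta^6+2a_4)\wedge\theta^{57}.$$
It follows that $A$ vanishes on $S^\perp$ and that, for some $c,p,q\in\mathbb R$,
$$A_6=\begin{pmatrix}1&c\\0&p\end{pmatrix},\qquad A_7=\begin{pmatrix}0&1+2p\\0&q\end{pmatrix}.$$
Put $\mu=\tau(e_5)=a_4(e_5)$. Modulo $S^\perp$, (1) gives
$$[e_6,e_7]\equiv(1+p)e_7,\qquad [e_5,e_7]\equiv qe_5-\lambda e_6-\mu e_7.$$
So $F(e_6,e_7)=0$ means $[A_6,A_7]=(1+p)A_7$, that is,
$$q(1+p)=0,\qquad cq=2p(1+2p).\tag{12}$$

For $s\in W$, the elements $\Lambda_s,\Lambda_4\in\mathfrak n_3$ commute, and $[s,e_4]=\sqrt2v(s)e_1$. Hence $0=R(s,e_4)=-\sqrt2v(s)\Lambda_1$, and so $v|_S=0$.

By (8), $S$ is an ideal on which $S^\perp$ acts trivially. With $r=y_2(e_2)$, the matrices $D_i$ of $\operatorname{ad}e_i|_S$ are
$$D_5=\begin{pmatrix}\mu&0&0\\-1&*&*\\0&\lambda-r&*\end{pmatrix},\quad
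D_6=\begin{pmatrix}2+p&*&*\\0&1&*\\0&0&p\end{pmatrix},\quad
D_7=\begin{pmatrix}q&r&*\\0&0&*\\0&0&q\end{pmatrix}.$$
They satisfy
$$[D_5,D_7]=qD_5-\lambda D_6-\mu D_7.$$
The $(1,1)$ entry gives $r=-\lambda(2+p)$. The $(3,2)$ entry gives $q(\lambda-r)=0$, that is, $q(3+p)=0$. By (12), $q=0$ and $p(1+2p)=0$. But the trace of the same matrix equation now gives $3+2p=0$. This contradiction shows that $T=0$.

### Step 3: $A|_{S^\perp}=0$, $\tau|_K=0$ and $v|_S=0$

Since $\Lambda_1=0$, the line $L$ is an ideal and $R(e_1,\cdot)=0$. So $\beta=0$, $d\tau=0$, $k=2$ and $w\neq0$.

Write $\Lambda_4=h(0,\nu,U)$. This is nonzero, for otherwise $[e_4,e_5]\in L$ and $R(e_4,e_5)=0$, contrary to $w\ne0$. For $X\in K$, (3) gives $[X,e_4]\equiv-\nu JX$ modulo $L$. So $R(X,e_4)=0$ says that
$$h\big(0,\ \nu\tau(X),\ (A_X+\tau(X))U\big)+\nu\Lambda_{JX}=0\qquad(X\in K).\tag{13}$$

Two further identities hold as soon as we know that $A|_{S^\perp}=0$. First, we can then write $\tau=\tau(e_5)\theta^5+t^\flat$ with $t\in W$. By (6), the equation $d\tau(e_5,\cdot)=0$ becomes
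$$A_5t=\tau(e_5)\,t.\tag{14}$$
Second, for $X\in K$ and $s\in W$ we then have $[X,s]\equiv A_Xs-v(s)JX$ modulo $L$. So $V(X,s)=0$ becomes
$$v(A_Xs)=\big(\tau(X)+v(JX)\big)\,v(s).\tag{15}$$

*Case $\nu\neq0$.* Since $J(K)=W$, (13) gives $A|_W=0$, and hence $A|_{S^\perp}=0$. It also gives $\tau=-v\circ J$ on $K$, that is, $t=v(e_3)e_2-v(e_2)e_3$. If $t\neq0$, then $\ker(v|_W)=\mathbb Rt$, and (15) gives $A_XW\subset\mathbb Rt$ for all $X\in K$. Together with (14), this contradicts $(*)$. So $t=0$ and $v|_W=0$.

*Case $\nu=0$.* Now $U\neq0$, and $A_XU=-\tau(X)U$ for $X\in K$. By $(*)$, $U$ and $A_5U$ form a basis of $W$.

For $z\in S^\perp$, the eigenvalues of $A_z$ are $-\tau(z)$ and $2\tau(z)$. By (11), one of them equals $-2\tau(z)$. Hence $\tau(z)=0$, so $A_zU=0$ and $[e_5,z]\in S^\perp$ for all $z\in S^\perp$. Applying $F(e_5,z)=0$ to $U$ now gives $A_zA_5U=0$. Thus $A|_{S^\perp}=0$.

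Suppose that $t\ne0$. By (14), $t$ is independent of $U$. Choose $e_2\in\mathbb RU$ and $e_3\in\mathbb Rt$. Then $\tau(e_6)=0$ and $\kappa:=\tau(e_7)\neq0$, and
$$A_6=\begin{pmatrix}0&c\\0&0\end{pmatrix},\qquad A_7=\begin{pmatrix}-\kappa&c'\\0&2\kappa\end{pmatrix},\qquad[e_6,e_7]\equiv-\kappa e_6+c'e_7\pmod{S^\perp}$$
for some $c,c'$. So $0=F(e_6,e_7)=4\kappa A_6-c'A_7$, which gives $c=c'=0$. Then $t$ is a common eigenvector, contrary to $(*)$.

Hence $t=0$. For $X\in K$, the matrix $A_X$ is now traceless and kills $U$, so it is nilpotent. If $v|_W\neq0$, choose $X\in K$ with $v(JX)\ne0$. By (15), this number is an eigenvalue of $A_X$, which is impossible. So $v|_W=0$.

### Step 4: a common eigenvector

By Step 3, (3) and (6), the subspaces $L\subset S\subset S^\perp\subset K$ are all ideals of $\mathfrak g$. We claim that, for a suitable basis of $W$,
$$I=S^\perp\oplus\mathbb Re_7\ \text{ is an ideal of }\mathfrak g,\qquad\text{and}\qquad A_7e_2=0.$$
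Since $F(e_6,e_7)=0$, the space $A(K)=\operatorname{span}(A_6,A_7)$ is a subalgebra of $\mathfrak{sl}(W)$. It is nonzero, for otherwise $A=A_5\theta^5$ with $d\theta^5=0$, which gives $F=0$ and $\mathfrak a=0$.

If $\dim A(K)=1$, choose the basis so that $A_7=0$. By (8), $K$ acts on $S/L\cong W$ through $A$. So $I$ is the intersection of $K$ with the kernel of the representation of $\mathfrak g$ on $S/L$. It is therefore an ideal.

If $\dim A(K)=2$, choose the basis so that $A(K)$ is upper triangular. Take $X,X'\in\operatorname{span}(e_6,e_7)$ with $A_X=\operatorname{diag}(1,-1)$ and $A_{X'}=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Then $[X,X']\equiv2X'$ modulo $S^\perp$, and (6) gives
$$-2\theta^6(X')=d\theta^6(X,X')=\theta^6(X').$$
So $X'\in\mathbb Re_7$. Hence $A_7e_2=0$, and $I=S^\perp+[K,K]$ is an ideal. This proves the claim.

By the claim and (6), $0=d\theta^6(X,e_7)=a_3(X)$ for every $X\in\mathfrak g$. Thus $e_2$ is a common eigenvector of the $A_X$, contrary to $(*)$. ∎

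Propositions 2 and 3 give $F=0$. This proves the "only if" part of the Theorem.

## 5. The abelian algebras and their realization

**Lemma 4.** *An abelian indecomposable subalgebra $\mathfrak h\subset\mathfrak g_2^*$ of type III is conjugate under $\mathrm G_2^*$ to $\mathfrak n_2$ or $\mathfrak n_3$.*

*Proof.* Normalize $\mathfrak h$ as in §2.1, and let $H\in\mathfrak h$. The Fitting decomposition $\mathbb R^7=\ker H^7\oplus\operatorname{im}H^7$ is orthogonal because $H$ is skew. It is $\mathfrak h$-invariant because $\mathfrak h$ is abelian. A skew map in odd dimension is singular, so indecomposability forces $H^7=0$. Commuting nilpotent maps annihilate every simple submodule. Hence $\mathfrak hS=0$ and $\mathfrak h\subset\mathfrak n_3$.

Since $\mathfrak he_4\neq0$, some $h(0,1,y_0)$ lies in $\mathfrak h$. By (2), conjugation by $\exp h(0,0,u,0)$ sends $h(0,v,y)$ to $h(0,v,y+3vu)$. So we may assume that $y_0=0$. Then $\mathfrak h=\{h(0,v,y):v\in\mathbb R,\ y\in E\}$ for a subspace $E\subset W$. We have $E\neq0$, because $h(0,1,0)$ preserves the nondegenerate space $\operatorname{span}(e_1,e_4,e_5)$. Choosing $e_2\in E$ gives $\mathfrak n_2$ or $\mathfrak n_3$. ∎

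It remains to realize these two algebras. For $\varepsilon\in\{0,1\}$, define $\Lambda=h(A,v,y)$ by
$$A=\operatorname{diag}(2,-3)\,\theta^5,\qquad v=\sqrt2\,\theta^6,\qquad y_1=\theta^2-\theta^4,\qquad y_2=\varepsilon\theta^7.$$
The equations $d\theta^i=-\sum_j\Lambda^i{}_j\wedge\theta^j$ become
$$\begin{gathered}
d\theta^1=-\theta^{15}+\theta^{26}+\theta^{46},\qquad d\theta^2=\theta^{25}+\theta^{45}-\sqrt2\theta^{67},\qquad d\theta^3=-3\theta^{35}+\varepsilon\theta^{57},\\
d\theta^4=d\theta^6=2\theta^{56},\qquad d\theta^5=0,\qquad d\theta^7=-3\theta^{57}.
\end{gathered}$$
All monomials on the right are closed except for the following five:
$$\begin{gathered}
d\theta^{15}=-\theta^{256}-\theta^{456},\qquad d\theta^{26}=\theta^{456}-\theta^{256},\qquad d\theta^{46}=-2\theta^{456},\\
d\theta^{25}=-\sqrt2\,\theta^{567},\qquad d\theta^{67}=-\theta^{567}.
\end{gathered}$$
Hence $d^2=0$, and the equations define a Lie algebra.

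By construction, $\Lambda$ is torsion-free and takes values in $\mathfrak g_2^*$. So it is the Levi-Civita connection, and $\omega_0$ is a left-invariant parallel $\mathrm G_2^*$-structure on the corresponding simply connected group. By (7),
$$F=0,\qquad V=\sqrt2\,\theta^{56},\qquad Y_1=2\theta^{45}-\sqrt2\,\theta^{67}-2\theta^{56},\qquad Y_2=-7\varepsilon\,\theta^{57}.$$
The values of $R$ span $\mathfrak n_2$ if $\varepsilon=0$, and $\mathfrak n_3$ if $\varepsilon=1$. Both spaces are stable under every $\operatorname{ad}\Lambda_X$, since $A$ is diagonal. By (F2), they are the holonomy algebras.

Changing the basis by an element of $\mathrm G_2^*$ realizes every conjugate of $\mathfrak n_2$ and $\mathfrak n_3$. With Lemma 4, this proves the "if" part and the statement about dimensions. The proof of the Theorem is complete. ∎
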